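\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Signatures and Centrally Symmetric Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley showed that the cross-polytope has the smallest $g$-vector among centrally symmetric simplicial $d$-polytopes. It is open whether his inequalities extend to all centrally symmetric spheres. We prove them, in every degree, for each centrally symmetric homology $(d-1)$-sphere that is a subcomplex of the boundary of a centrally symmetric $(d+1)$-polytope. As a consequence, we determine all face vectors of centrally symmetric $(d-1)$-spheres with at most $2d+2$ vertices. The proof rests on a signature computation, which for the cross-polytope gives the Erd\H{o}s--Ko--Rado theorem.
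\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a finite simplicial complex of dimension $d-1$, with $d \geq 2$. Its face numbers are encoded by the \emph{$h$-polynomial}
\[
h_{\Delta}(t) = \sum_{i=0}^{d} h_{i}(\Delta)t^{i} = \sum_{F \in \Delta} t^{|F|}(1-t)^{d-|F|},
\]
and we put $g_{i}(\Delta) = h_{i}(\Delta) - h_{i-1}(\Delta)$. We call $\Delta$ a \emph{homology manifold} if the link of each non-empty face $F$ has the real homology of a sphere of dimension $d-1-|F|$, and a \emph{homology sphere} if this also holds for the empty face. Triangulated spheres are homology spheres, as are homology spheres over any other field. By the Dehn--Sommerville relations, the face numbers of a homology sphere are determined by its \emph{$g$-vector} $(g_{1}, \ldots, g_{\lfloor d/2 \rfloor})$.

The complex $\Delta$ is \emph{centrally symmetric} if it carries a simplicial involution $v \mapsto -v$ that fixes no non-empty face. A polytope $Q$ is centrally symmetric if $Q = -Q$. The basic example is the $d$-dimensional cross-polytope. Its boundary has $h$-polynomial $(1+t)^{d}$, and so its $g$-vector has entries
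\[
c_{i} = \binom{d}{i} - \binom{d}{i-1}.
\]
Three lower bounds are known:
\begin{equation}\label{hbound}
h_{i}(\Delta) \geq \binom{d}{i} \quad \textrm{for } i = 0, \ldots, d,
\end{equation}
\begin{equation}\label{gzero}
g_{i}(\Delta) \geq 0 \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor,
\end{equation}
\begin{equation}\label{gbound}
g_{i}(\Delta) \geq c_{i} \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor.
\end{equation}
Stanley \cite{StaCS} proved (\ref{hbound}) for centrally symmetric Cohen--Macaulay complexes, and (\ref{gbound}) for boundaries of centrally symmetric simplicial polytopes. Inequality (\ref{gzero}) is part of the $g$-theorem, which holds for homology spheres over $\F_{2}$ by work of Adiprasito \cite{Adi} and of Papadakis and Petrotou \cite{PP}.

It is an open problem whether (\ref{gbound}) holds for every centrally symmetric sphere (see \cite{Nov} for background). The case $i = 1$ is contained in (\ref{hbound}). The case $i = 2$ was conjectured by Klee, Nevo, Novik and Zheng \cite{KNNZ} and proved by Cruickshank, Jackson and Tanigawa \cite{CJT}. Stanley's argument needs a Lefschetz element on $\Delta$ that is compatible with the involution, and the generic Lefschetz theorems behind (\ref{gzero}) do not provide one.

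Our main result (Theorem \ref{main}) avoids the need for such an element.

\begin{ntheorem}
Let $Q$ be a centrally symmetric polytope of dimension $d+1$, and let $\Delta = -\Delta$ be a simplicial subcomplex of $\partial Q$. If $\Delta$ is a homology $(d-1)$-sphere, then
\[
g_{i}(\Delta) \geq \binom{d}{i} - \binom{d}{i-1} \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor.
\]
\end{ntheorem}

\begin{rem}
Taking $Q$ to be a bipyramid over a centrally symmetric simplicial $d$-polytope recovers Stanley's theorem, and shows that the bounds are sharp. The spheres in the theorem need not be polytopal. Even when $Q$ is the cross-polytope, their number is doubly exponential in $d$ and almost all of them are non-polytopal (Remark \ref{many}).
\end{rem}

\begin{rem}
We do not settle the problem for arbitrary centrally symmetric spheres. Some of them do not lie in any centrally symmetric polytope of dimension $d+1$ (Remark \ref{limits}).
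\end{rem}

By (\ref{hbound}), a centrally symmetric homology $(d-1)$-sphere has at least $2d$ vertices, and with $2d$ vertices it is the boundary of the cross-polytope. No characterisation of the face vectors of centrally symmetric spheres is known. We obtain one in the first non-trivial case, in all dimensions (Theorem \ref{few}).

\begin{ntheorem}
A sequence $(g_{1}, \ldots, g_{\lfloor d/2 \rfloor})$ is the $g$-vector of a centrally symmetric homology $(d-1)$-sphere with at most $2d+2$ vertices if and only if there is a (possibly empty) family $L$ of subsets of $\{1, \ldots, d\}$, closed under taking subsets, such that
\[
g_{i} = \binom{d}{i} - \binom{d}{i-1} + 2\,\#\{ T \in L \mid |T| = i-1 \} \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor.
\]
\end{ntheorem}

The spheres that realise these vectors are Bier spheres, whose $g$-vectors were computed by Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}. Our contribution is the necessity of the condition. For centrally symmetric Bier spheres, inequality (\ref{gbound}) is equivalent to the Erd\H{o}s--Ko--Rado theorem \cite{EKR} (Example \ref{bier}). A proof of (\ref{gbound}) for all spheres must therefore contain a proof of that theorem.

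To prove the main result, we cut $\partial Q$ along $\Delta$ into two halves, which are exchanged by the antipodal map. One half defines an ideal in the Artinian reduction of the face ring of $\partial Q$, and this ideal annihilates its antipodal image. It is therefore isotropic for the Lefschetz pairing twisted by the involution. We show that in degree $i$ the twisted pairing has signature $(-1)^{i}c_{i}$, whatever the polytope $Q$ (Lemma \ref{signature}). This bounds the dimension of the ideal, and the bound is exactly (\ref{gbound}).

The same method applies to manifolds (Theorem \ref{manifold}). Here $\tilde{\beta}_{j}$ denotes a reduced real Betti number.

\begin{ntheorem}
Let $Q$ be a centrally symmetric polytope of dimension $d+1$, and let $\Delta = -\Delta$ be a simplicial subcomplex of $\partial Q$ that is a connected homology $(d-1)$-manifold. If the antipodal map exchanges the two components of the complement of $\Delta$, then
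\[
g_{i}(\Delta) \geq \binom{d}{i} - \binom{d}{i-1} + \binom{d+1}{i} \sum_{j=1}^{i} (-1)^{i-j} \tilde{\beta}_{j-1}(\Delta) \quad \textrm{for } 1 \leq i < d/2.
\]
\end{ntheorem}

Several ingredients come from earlier work. The trace formula in Lemma \ref{trace} is Stanley's \cite{StaCS}. Bounding an isotropic subspace by a signature is the inertia bound of spectral graph theory, which is a known route to the Erd\H{o}s--Ko--Rado theorem (see \cite{GM}). Versions of that theorem for self-annihilating subspaces of exterior algebras are due to Scott and Wilmer \cite{SW} and to Woodroofe \cite{Woo}.

\section{Signatures and Centrally Symmetric Spheres}

We keep the notation of the introduction, and write $n = d+1$ and $[n] = \{1, \ldots, n\}$. Homology has real coefficients unless stated otherwise. Standard facts about face rings can be found in \cite{StaBook}. We begin by reducing to the case of a simplicial ambient polytope.

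\begin{lemma}\label{perturb}
Let $Q \subset \R^{n}$ be a centrally symmetric $n$-polytope and let $\Delta = -\Delta$ be a simplicial subcomplex of $\partial Q$. Then $\Delta$ is equivariantly isomorphic to a subcomplex of the boundary of a centrally symmetric simplicial $n$-polytope.
\end{lemma}
\begin{proof}
Replace each vertex $v$ of $Q$ by $(1 + \epsilon_{v})v$, where the numbers $\epsilon_{v} = \epsilon_{-v}$ are small and otherwise generic. Let $Q'$ be the convex hull of these points.

Suppose that a proper face $F$ of $Q$ is a simplex. Its vertices are linearly independent, and some linear functional equals $1$ on them and is less than $1$ on the other vertices of $Q$. A small change of this functional has the same property for the new points. Hence $F$ gives a face of $Q'$, and $\Delta$ is a subcomplex of $\partial Q'$.

Now consider a proper face of $Q'$. It contains no pair of antipodal vertices, and it lies in a hyperplane on which some linear functional equals $1$. A linear relation $\sum a_{v}v = 0$ among the corresponding vertices of $Q$ would give $\sum a_{v}/(1 + \epsilon_{v}) = 0$. For each linearly dependent set of vertices without antipodal pairs, fix one non-trivial relation. A generic choice of the $\epsilon_{v}$ violates all of the resulting finitely many equations. So every proper face of $Q'$ has linearly independent vertices.
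\end{proof}

From now on, $Q \subset \R^{n}$ is a centrally symmetric simplicial $n$-polytope and $\Sigma = \partial Q$. The face ring $\R[\Sigma]$ is the quotient of the polynomial ring in variables $x_{v}$, one for each vertex $v = (v_{1}, \ldots, v_{n})$ of $Q$, by the monomials whose support is not a face. Consider the linear forms
\[
\theta_{j} = \sum_{v} v_{j}x_{v} \quad (j = 1, \ldots, n), \qquad \ell = \sum_{v} x_{v}.
\]
The vertices of each facet form a basis of $\R^{n}$. Hence $\theta = (\theta_{1}, \ldots, \theta_{n})$ is a linear system of parameters for $\R[\Sigma]$, and also for $\R[Y]$ whenever $Y$ is a subcomplex of $\Sigma$ of dimension $n-1$. We set
\[
A = \R[\Sigma]/(\theta) = A_{0} \oplus \cdots \oplus A_{n},
\]
so that $\dim A_{j} = h_{j}(\Sigma)$. For $j \leq n/2$, let $P_{j}$ be the kernel of $\ell^{n-2j+1} : A_{j} \rightarrow A_{n-j+1}$. We will use the Hard Lefschetz Theorem and the Hodge--Riemann relations in the following form, due to McMullen \cite{McM} (see also \cite{Tim}).

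\begin{theorem}\label{HR}
The space $A_{n}$ is one-dimensional and is spanned by $\ell^{n}$. Let $\deg : A_{n} \rightarrow \R$ be the linear map with $\deg(\ell^{n}) = 1$. For $j \leq n/2$, the map $\ell^{n-2j} : A_{j} \rightarrow A_{n-j}$ is an isomorphism, and the quadratic form $u \mapsto (-1)^{j}\deg(\ell^{n-2j}u^{2})$ is positive definite on $P_{j}$.
\end{theorem}

In particular, for $i \leq n/2$ there is a Lefschetz decomposition
\begin{equation}\label{lefschetz}
A_{i} = \bigoplus_{j=0}^{i} \ell^{i-j}P_{j}.
\end{equation}

Let $\iota$ be the automorphism of $\R[\Sigma]$ with $\iota(x_{v}) = x_{-v}$. Since $\iota(\theta_{j}) = -\theta_{j}$, it induces an involution of $A$. Since $\iota(\ell) = \ell$, this involution preserves each $P_{j}$ and satisfies $\deg \circ\, \iota = \deg$. The next lemma is due to Stanley \cite{StaCS}, and we include its short proof.

\begin{lemma}\label{trace}
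We have $\tr(\iota \mid A_{j}) = \binom{n}{j}$ for all $j$. Consequently, for $j \leq n/2$,
\[
\tr(\iota \mid P_{j}) = \binom{n}{j} - \binom{n}{j-1}.
\]
\end{lemma}
\begin{proof}
The involution permutes the monomial basis of $\R[\Sigma]$. It fixes no monomial of positive degree, because it fixes no non-empty face. So its graded trace on $\R[\Sigma]$ is $1$.

Choose a graded $\iota$-stable complement $C$ to the ideal $(\theta)$. As $\R[\Sigma]$ is Cohen--Macaulay, multiplication gives an equivariant isomorphism $C \otimes \R[\theta] \rightarrow \R[\Sigma]$. The graded trace of $\iota$ on $\R[\theta]$ is $(1+t)^{-n}$, and hence its graded trace on $C \cong A$ is $(1+t)^{n}$. The second statement follows from the equivariant decomposition $A_{j} = P_{j} \oplus \ell A_{j-1}$, in which multiplication by $\ell$ is injective.
\end{proof}

For $0 \leq i \leq n/2$, define a bilinear form on $A_{i}$ by
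\[
B_{i}(u,w) = \deg\big(\ell^{n-2i}\, u\, \iota(w)\big).
\]
It is symmetric, since $\iota$ fixes $\ell$ and $\deg$. By its \emph{signature} we mean the number of positive eigenvalues minus the number of negative eigenvalues.

\begin{lemma}\label{signature}
The form $B_{i}$ is non-degenerate and has signature $(-1)^{i}c_{i}$.
\end{lemma}
\begin{proof}
Write $P_{j} = P_{j}^{+} \oplus P_{j}^{-}$ for the decomposition into eigenspaces of $\iota$. For $u \in P_{j}$ and $w \in P_{k}$, with $j \leq k \leq i$, we have
\[
B_{i}(\ell^{i-j}u, \ell^{i-k}w) = \deg\big(\ell^{n-j-k}\, u\, \iota(w)\big).
\]
If $j < k$, then $n-j-k \geq n-2k+1$, and this vanishes because $\iota(w) \in P_{k}$. It also vanishes if $u$ and $w$ have opposite eigenvalues, because $\deg$ is $\iota$-invariant. By (\ref{lefschetz}), the space $A_{i}$ is therefore the orthogonal direct sum of the subspaces $\ell^{i-j}P_{j}^{\pm}$.

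By Theorem \ref{HR}, the form $B_{i}$ is definite of sign $(-1)^{j}$ on $\ell^{i-j}P_{j}^{+}$, and definite of sign $(-1)^{j+1}$ on $\ell^{i-j}P_{j}^{-}$. Thus it is non-degenerate. By Lemma \ref{trace}, its signature is
\[
\sum_{j=0}^{i} (-1)^{j}\big(\dim P_{j}^{+} - \dim P_{j}^{-}\big) = \sum_{j=0}^{i} (-1)^{j}\left( \binom{n}{j} - \binom{n}{j-1} \right).
\]
Applying the identity $\sum_{j=0}^{r} (-1)^{j}\binom{n}{j} = (-1)^{r}\binom{n-1}{r}$ with $r = i$ and with $r = i-1$, we find that this equals $(-1)^{i}\big(\binom{d}{i} - \binom{d}{i-1}\big)$.
\end{proof}

\begin{theorem}\label{isotropic}
Let $0 \leq i \leq n/2$, and let $W$ be a subspace of $A_{i}$ on which $B_{i}$ vanishes identically. Then
\[
2\dim W \leq h_{i}(\Sigma) - c_{i}.
\]
In particular, this holds if $W \cdot \iota(W) = 0$.
\end{theorem}
\begin{proof}
By Lemma \ref{signature}, the form $B_{i}$ is definite on a subspace of dimension $(h_{i}(\Sigma) + c_{i})/2$. This subspace meets $W$ only in $0$, and $\dim A_{i} = h_{i}(\Sigma)$.
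\end{proof}

\begin{exa}\label{cross}
Let $Q$ be the cross-polytope with vertices $\pm e_{1}, \ldots, \pm e_{n}$. The relation $\theta_{j}$ identifies $x_{e_{j}}$ with $x_{-e_{j}}$. Calling their common class $y_{j}$, we have
\[
A = \R[y_{1}, \ldots, y_{n}]/(y_{1}^{2}, \ldots, y_{n}^{2}),
\]
and $\iota$ acts trivially. Let $\mathcal{F}$ be a family of pairwise intersecting $i$-element subsets of $[n]$, with $i \leq n/2$. The monomials $\prod_{j \in S} y_{j}$, for $S \in \mathcal{F}$, span a subspace $W$ with $W \cdot W = 0$. Theorem \ref{isotropic} gives
\[
|\mathcal{F}| \leq \frac{1}{2}\left( \binom{n}{i} - \binom{n-1}{i} + \binom{n-1}{i-1} \right) = \binom{n-1}{i-1},
\]
which is the Erd\H{o}s--Ko--Rado theorem.
\end{exa}

We next construct isotropic subspaces from hypersurfaces in $\Sigma$.

\begin{lemma}\label{sides}
Let $\Delta = -\Delta$ be a subcomplex of $\Sigma$ that is a connected homology $(d-1)$-manifold.
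\begin{enumerate}
\item[(a)] The complement of $\Delta$ in $\Sigma$ has two components. Their closures $Y$ and $Y'$ are pure $d$-dimensional subcomplexes, with $Y \cup Y' = \Sigma$ and $Y \cap Y' = \Delta$.
\item[(b)] For each non-empty face $F$ of $Y$, the reduced homology of $\lk_{Y}F$ vanishes in degrees less than $d - |F|$.
\item[(c)] For $j \leq d-2$, we have $\tilde{\beta}_{j}(\Delta) = \tilde{\beta}_{j}(Y) + \tilde{\beta}_{j}(Y')$.
\item[(d)] If $\Delta$ is a homology sphere, then $Y$ is acyclic and Cohen--Macaulay over $\R$, and $Y' = -Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\Delta$ is pure, each of its ridges lies in exactly two facets, and all its links of positive dimension are connected. So any two facets are joined by a sequence of facets in which consecutive members share a ridge. It follows that $H_{d-1}(\Delta; \F_{2}) = \F_{2}$, and that this group becomes zero when the interior of any facet $G$ is removed. By Alexander duality, the complement of $\Delta$ has two components, and adding the interior of $G$ makes it connected. Hence the two facets of $\Sigma$ containing $G$ lie on different sides, and $\Delta \subseteq Y \cap Y'$.

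If a face $F$ of $\Sigma$ is not in $\Delta$, then its open star is connected and disjoint from $\Delta$. So $F$ lies in exactly one of $Y$ and $Y'$, together with all faces containing it. This proves (a). It also proves (b) for $F \notin \Delta$, since $\lk_{Y}F = \lk_{\Sigma}F$ is then a sphere of dimension $d - |F|$.

Now let $F$ be a face of $\Delta$, and put $m = d - |F|$. Suppose that $\lk_{\Delta}F$ has the homology of an $(m-1)$-sphere, as it does whenever $F$ is non-empty. The $m$-sphere $\lk_{\Sigma}F$ is the union of $\lk_{Y}F$ and $\lk_{Y'}F$, and these meet in $\lk_{\Delta}F$. Both are proper subcomplexes of the sphere, because $F$ lies in facets on both sides. So neither has reduced homology in degree $m$. In the Mayer--Vietoris sequence, the connecting map
\[
\tilde{H}_{m}(\lk_{\Sigma}F) \rightarrow \tilde{H}_{m-1}(\lk_{\Delta}F)
\]
is therefore injective. It is an isomorphism, as both spaces are one-dimensional. The rest of the sequence shows that $\lk_{Y}F$ and $\lk_{Y'}F$ are acyclic. This completes the proof of (b). Part (c) follows from the Mayer--Vietoris sequence of $\Sigma = Y \cup Y'$.

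If $\Delta$ is a homology sphere, the same argument applies to the empty face and shows that $Y$ is acyclic. By (b) and Reisner's criterion, $Y$ is Cohen--Macaulay. The antipodal map permutes the two components, and it has no fixed points. By the Lefschetz fixed point theorem it cannot preserve the acyclic complex $Y$. Hence $-Y = Y'$.
\end{proof}

\begin{lemma}\label{halves}
In the situation of Lemma \ref{sides}, assume that $Y' = -Y$. Let $J$ be the kernel of the natural surjection $A \rightarrow \R[Y]/(\theta)$. Then $J \cdot \iota(J) = 0$ and, for all $i$,
\begin{equation}\label{count}
g_{i}(\Delta) = 2h_{i}(Y) - h_{i}(\Sigma).
\end{equation}
\end{lemma}
\begin{proof}
The ideal $J$ is spanned by the classes of monomials whose support is not in $Y$. Likewise, $\iota(J)$ is spanned by the classes of monomials whose support is not in $Y'$. The support of a product of two such monomials lies in neither $Y$ nor $Y'$. It is therefore not a face of $\Sigma$, and the product is zero.

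Summing $t^{|F|}(1-t)^{d+1-|F|}$ over the faces of $\Sigma$, $Y$, $Y'$ and $\Delta$, we obtain
\[
h_{\Sigma}(t) = h_{Y}(t) + h_{Y'}(t) - (1-t)h_{\Delta}(t).
\]
Since $Y$ and $Y'$ are isomorphic, (\ref{count}) follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $Q$ be a centrally symmetric polytope of dimension $d+1$, and let $\Delta = -\Delta$ be a simplicial subcomplex of $\partial Q$. If $\Delta$ is a homology $(d-1)$-sphere, then
\[
g_{i}(\Delta) \geq \binom{d}{i} - \binom{d}{i-1} \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{perturb}, we may assume that $Q$ is simplicial. By Lemma \ref{sides}(d), the complex $Y$ is Cohen--Macaulay of dimension $d$ and $Y' = -Y$. So the degree $i$ part of $\R[Y]/(\theta)$ has dimension $h_{i}(Y)$, and
\[
\dim J_{i} = h_{i}(\Sigma) - h_{i}(Y).
\]
By Lemma \ref{halves}, Theorem \ref{isotropic} applies to $J_{i}$. Together with (\ref{count}), this gives
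\[
g_{i}(\Delta) = h_{i}(\Sigma) - 2\dim J_{i} \geq c_{i}. \qedhere
\]
\end{proof}

The following construction is the centrally symmetric case of Bier's spheres (see \cite{BPSZ}).

\begin{exa}\label{bier}
Let $Q$ be the cross-polytope of Example \ref{cross}. Its facets are
\[
F_{S} = \{ -e_{j} \mid j \in S \} \cup \{ e_{j} \mid j \notin S \}, \qquad S \subseteq [n],
\]
and $-F_{S} = F_{[n] \smallsetminus S}$. Let $K$ be a family of subsets of $[n]$ that is closed under taking subsets and contains exactly one set from each complementary pair. Let $Y$ be the subcomplex generated by the facets $F_{S}$ with $S \in K$.

Order these facets by increasing $|S|$. A face of $F_{S}$ lies in an earlier facet precisely when it does not contain $\{ -e_{j} \mid j \in S \}$. So this order is a shelling, and $h_{i}(Y)$ is the number $k_{i}$ of $i$-element sets in $K$. Since $[n] \notin K$, no facet is attached along its whole boundary, and $Y$ is a piecewise linear ball \cite{DK}. Its boundary $\Delta_{K} = Y \cap (-Y)$ is a centrally symmetric $(d-1)$-sphere, and (\ref{count}) gives
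\begin{equation}\label{gbier}
g_{i}(\Delta_{K}) = 2k_{i} - \binom{n}{i}.
\end{equation}

The sets that are not in $K$ form a maximal intersecting family $\mathcal{M}$, and every maximal intersecting family arises in this way. By (\ref{gbier}), the inequality $g_{i}(\Delta_{K}) \geq c_{i}$ says that $\mathcal{M}$ has at most $\binom{n-1}{i-1}$ members of size $i$. For these spheres, (\ref{gbound}) is thus the Erd\H{o}s--Ko--Rado theorem for $i < n/2$.
\end{exa}

\begin{theorem}\label{few}
A sequence $(g_{1}, \ldots, g_{\lfloor d/2 \rfloor})$ is the $g$-vector of a centrally symmetric homology $(d-1)$-sphere with at most $2d+2$ vertices if and only if there is a (possibly empty) family $L$ of subsets of $[d]$, closed under taking subsets, such that
\[
g_{i} = c_{i} + 2\,\#\{ T \in L \mid |T| = i-1 \} \quad \textrm{for } i = 1, \ldots, \lfloor d/2 \rfloor.
\]
Every such sequence is the $g$-vector of a centrally symmetric piecewise linear sphere with at most $2d+2$ vertices.
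\end{theorem}
\begin{proof}
Put $m = \lfloor d/2 \rfloor$, and note that
\begin{equation}\label{pascal}
\binom{n}{i} + c_{i} = 2\binom{d}{i}.
\end{equation}

Let $\Delta$ be a centrally symmetric homology $(d-1)$-sphere with at most $2n$ vertices. No face of $\Delta$ contains an antipodal pair. Hence we may regard $\Delta$ as a centrally symmetric subcomplex of the boundary of the $n$-dimensional cross-polytope.

The ring $\R[Y]/(\theta)$ is a graded quotient of $\R[y_{1}, \ldots, y_{n}]/(y_{1}^{2}, \ldots, y_{n}^{2})$. Its standard monomials with respect to a term order are squarefree, are closed under division, and form a basis. So some family of subsets of $[n]$, closed under taking subsets, has exactly $h_{i}(Y)$ members of size $i$ for each $i$. By the Kruskal--Katona theorem, we may take this family $K$ to consist of the first $h_{i}(Y)$ sets of each size $i$ in colexicographic order.

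By Theorem \ref{main}, together with (\ref{count}) and (\ref{pascal}), we have $h_{i}(Y) \geq \binom{d}{i}$ for $i \leq m$. The first $\binom{d}{i}$ sets of size $i$ are the subsets of $[d]$, and all later ones contain $n$. Therefore the family
\[
L = \{ T \subseteq [d] \mid T \cup \{n\} \in K \}
\]
has $h_{i}(Y) - \binom{d}{i}$ members of size $i-1$, for $1 \leq i \leq m$. It is closed under taking subsets, and the required formula follows from (\ref{count}) and (\ref{pascal}).

Conversely, let $L$ be given. We may discard its members with more than $m-1$ elements. Define
\[
K = \{ S \subseteq [d] \mid [d] \smallsetminus S \notin L \} \cup \{ T \cup \{n\} \mid T \in L \}.
\]
This family contains exactly one set from each complementary pair in $[n]$. It contains every $S \subseteq [d]$ with $|S| \leq m$, since the complement of such a set in $[d]$ has at least $m$ elements. In particular it contains every member of $L$, and it follows that $K$ is closed under taking subsets. For $1 \leq i \leq m$, we have
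\[
k_{i} = \binom{d}{i} + \#\{ T \in L \mid |T| = i-1 \}.
\]
By (\ref{gbier}) and (\ref{pascal}), the sphere $\Delta_{K}$ has the required $g$-vector.
\end{proof}

\begin{rem}\label{many}
In the last construction, let $L$ consist of all subsets of $[d]$ with fewer than $m-1$ elements, together with an arbitrary family of subsets of size $m-1$. The sphere $\Delta_{K}$ determines $K$, since $Y$ is the side containing $F_{\emptyset}$. So we obtain $2^{\binom{d}{m-1}}$ distinct labelled spheres. There are only $2^{O(d^{3}\log d)}$ labelled simplicial $d$-polytopes with at most $2d+2$ vertices \cite{GP}. As $d$ grows, almost all of these spheres are therefore non-polytopal. This counting argument is the one used for Bier spheres in \cite{BPSZ}.
\end{rem}

We now turn to manifolds. Let $Y$ be a $d$-dimensional Buchsbaum complex, that is, a pure complex satisfying condition (b) of Lemma \ref{sides}, and let $\theta$ be a linear system of parameters for $\R[Y]$. Schenzel \cite{Sch} showed that
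\begin{equation}\label{schenzel}
\dim \big(\R[Y]/(\theta)\big)_{i} = h_{i}(Y) - \binom{n}{i} \sum_{j=1}^{i-1} (-1)^{i-j}\tilde{\beta}_{j-1}(Y).
\end{equation}
Novik and Swartz \cite{NS} showed that the socle of $\R[Y]/(\theta)$ has dimension at least $\binom{n}{i}\tilde{\beta}_{i-1}(Y)$ in degree $i$.

\begin{theorem}\label{manifold}
Let $Q$ be a centrally symmetric polytope of dimension $d+1$, and let $\Delta = -\Delta$ be a simplicial subcomplex of $\partial Q$ that is a connected homology $(d-1)$-manifold. If the antipodal map exchanges the two components of the complement of $\Delta$, then
\[
g_{i}(\Delta) \geq c_{i} + \binom{d+1}{i} \sum_{j=1}^{i} (-1)^{i-j} \tilde{\beta}_{j-1}(\Delta) \quad \textrm{for } 1 \leq i < d/2.
\]
\end{theorem}
\begin{proof}
We first apply Lemma \ref{perturb}. Moving the vertices along their rays does not change the radial projection of $\Delta$ to the unit sphere, so the antipodal map still exchanges the two sides. We may thus assume that $Q$ is simplicial and $Y' = -Y$.

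Let $W \subseteq A_{i}$ be the preimage of the degree $i$ part of the socle of $\R[Y]/(\theta)$. Then $\ell W \subseteq J$. Since $n - 2i \geq 2$, Lemma \ref{halves} shows that
\[
B_{i}(u,w) = \deg\big( \ell^{n-2i-2} \cdot \ell u \cdot \iota(\ell w) \big) = 0 \quad \textrm{for } u, w \in W.
\]
The complex $Y$ is Buchsbaum by Lemma \ref{sides}. By (\ref{schenzel}) and the bound on the socle,
\[
\dim W \geq h_{i}(\Sigma) - h_{i}(Y) + \binom{n}{i} \sum_{j=1}^{i} (-1)^{i-j}\tilde{\beta}_{j-1}(Y).
\]
Theorem \ref{isotropic} and (\ref{count}) now give
\[
g_{i}(\Delta) \geq c_{i} + 2\binom{n}{i} \sum_{j=1}^{i} (-1)^{i-j}\tilde{\beta}_{j-1}(Y).
\]
Finally, $2\tilde{\beta}_{j-1}(Y) = \tilde{\beta}_{j-1}(\Delta)$ for $j \leq i$, by Lemma \ref{sides}(c).
\end{proof}

\begin{rem}
The hypothesis on the two components cannot be dropped. Klee and Novik \cite{KN} constructed a centrally symmetric triangulation of $S^{1} \times S^{d-2}$ with $2d+2$ vertices, which is therefore a subcomplex of the $(d+1)$-dimensional cross-polytope. It has at most $2d(d+1)$ edges, so $g_{2} \leq \binom{d+1}{2}$. For $d \geq 5$, this is less than $c_{2} + \binom{d+1}{2}\tilde{\beta}_{1}$.
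\end{rem}

\begin{rem}
Adiprasito and Hakavuori \cite[Theorem 8.7]{AH} proved that if there is a simplicial map $\Delta' \rightarrow \Delta$ of odd degree between $\F_{2}$-homology spheres of the same dimension, then the $g$-vector of $\Delta'$ is at least that of $\Delta$. An equivariant map between two such spheres with free involutions has odd degree, by Borsuk's theorem. Hence (\ref{gbound}) also holds for every centrally symmetric $\F_{2}$-homology $(d-1)$-sphere that admits an equivariant simplicial map to an $\F_{2}$-homology sphere as in Theorem \ref{main}.
\end{rem}

\begin{rem}\label{limits}
Jockusch \cite{Joc} constructed centrally symmetric $3$-spheres, with arbitrarily many vertices, in which any two non-antipodal vertices form an edge. A centrally symmetric polytope with this property has a number of vertices bounded in terms of its dimension \cite{LN}. If one of Jockusch's spheres lies in the boundary of a centrally symmetric $5$-polytope, then the convex hull of its vertices is such a polytope. So all but finitely many of these spheres fall outside Theorem \ref{main}, although they clearly satisfy (\ref{gbound}). Our method leaves (\ref{gbound}) open for a general centrally symmetric sphere.
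\end{rem}

\end{document}
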